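\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Def}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Martingale problems for L\'evy-type operators with discontinuous
coefficients: counterexamples and a short proof of a corrected existence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
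\maketitle

\begin{abstract}
We show that the existence theorem of Imkeller and Willrich for martingale problems
with discontinuous coefficients is false as stated, so that it cannot be proved at
full strength. Its two applications, to L\'evy processes glued at a threshold and to
stable-like processes, are false as well. We then prove corrected versions of all
three statements by short arguments that use test functions in place of transition
densities. In the general theorem the Hartman--Wintner condition is replaced by an
integral condition on the symbols, which is optimal for a single threshold.
\end{abstract}

{\bf AMS subject classifications:} 60J25, 60G46, 60G51, 60G52, 60H10.

{\bf Key words and phrases:} martingale problem, L\'evy-type operator, symbol,
discontinuous coefficients, occupation measure, stable-like process, non-existence.

\section{Introduction}

Jump noise whose law depends on the state of the system is a natural refinement of
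models such as the one Ditlevsen \cite{Dit} fitted to ice core records. In the simplest
case one L\'evy process acts below a threshold and another above it. Does a process
with such discontinuous characteristics exist?

For continuous characteristics the question is classical. Stroock \cite{Str} solves the
martingale problem in this case, and Bass \cite{Bass88} treats stable-like operators.
Imkeller and Willrich \cite[Theorem 3.2]{IW} assert existence for operators that can be
approximated, away from a closed Lebesgue null set, by Feller generators satisfying a
uniform Hartman--Wintner condition. (Statements and numbers refer to the 2012 preprint.)
Their proof rests on a bound for transition densities quoted from Schilling and Wang
\cite{SW}. K\"uhn \cite{Kuehn} reports a doubt about this proof. She proves a different
theorem, which assumes a Krylov estimate and allows Borel coefficients, and applies it
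with the help of heat kernel bounds. Knopova, Kulik and Schilling \cite{KKS} show that
general stable-like processes can have unbounded densities.

The assertion of \cite{IW} is in fact false (Theorem \ref{thm:counter}). So are the
applications \cite[Theorems 4.1, 4.2 and 4.4]{IW}, the last of which involves only real
symbols (Theorem \ref{thm:counter2}). We know of no earlier disproof. Our existence
theorems therefore necessarily have hypotheses different from those of \cite{IW}.

Our approach is to estimate the expected time spent in a set by applying the generator
to a single test function. Theorem \ref{thm:main} shows in a few lines that a limit of
approximating processes solves the martingale problem, provided that they spend little
time near the singularities. This is the property that the density bound was meant to
supply. Theorem \ref{thm:symbol} derives it from a condition on the symbols, using the
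function $\sqrt{r^2+z^2}$. Theorem \ref{thm:glue} glues an arbitrary L\'evy process to
any L\'evy process that enters $(0,\infty)$ immediately. This includes two symmetric
stable processes, the case that motivated \cite{IW}. Theorem \ref{thm:stable} covers,
among others, all stability index functions with one-sided limits. No heat kernel
estimate, $L^p$ Krylov estimate or well-posedness theorem enters these proofs.

Several ingredients are borrowed. Passing to the limit under an occupation time condition
is the method of Krylov and Liptser \cite{KL} and of K\"uhn \cite{Kuehn}, whose papers
are the closest to section \ref{sec:exist}. The compactness argument is standard; compare
\cite{IW,Kuehn}. Bounding occupation times by convex functions is the idea behind
Tanaka's formula; see Bass \cite{Bass84} for jump processes. The chain in section
\ref{sec:glue} is the oscillating random walk of Kemperman \cite{Kem} (see also Vysotsky
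\cite{Vys}), and we view it as a race between two walks, as is done for bandits by
Mandelbaum \cite{Man}. Our first counterexample is a noisy version of the equation
$\dot x=\one_{\{x\le0\}}$. It lies in the parameter range that Kyprianou and Loeffen
\cite{KyL} exclude for refracted L\'evy processes and that Noba, P\'erez and Yamazaki
\cite{NPY} treat separately.

Section \ref{sec:background} fixes notation and lists the standard facts we use. Section
\ref{sec:exist} contains the counterexample to the general theorem and its correction.
Section \ref{sec:appl} deals with the two applications.

\section{Theoretical background}\label{sec:background}

\subsection{Function spaces and symbols}

We write $C_c^\infty$ for the test functions on $\R^d$, $C_b^\infty$ for the smooth
functions that are bounded together with each derivative, $B_r(x)$ for open balls and
$\lambda$ for Lebesgue measure. In each dimension we fix $\chi\in C_c^\infty$ with
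$\one_{B_2(0)}\le\chi\le\one_{B_3(0)}$ and put $\chi_R=\chi(\cdot/R)$. The constant $K$
may change from line to line.

A \emph{symbol} is a Borel function
\[
q(x,\xi)=-i\scal{b(x)}{\xi}+\tfrac12\scal{\xi}{a(x)\xi}
+\int\bigl(1-e^{i\scal{\xi}{y}}+i\scal{\xi}{y}\one_{\{|y|\le1\}}\bigr)\nu(x,dy),
\]
where $(b(x),a(x),\nu(x,\cdot))$ is a L\'evy triple for each $x$. Its operator acts on
$C_b^\infty$ by
\begin{align*}
Af(x)={}&\scal{b(x)}{\nabla f(x)}+\tfrac12\operatorname{tr}\bigl(a(x)\nabla^2f(x)\bigr)\\
&+\int\bigl(f(x+y)-f(x)-\scal{y}{\nabla f(x)}\one_{\{|y|\le1\}}\bigr)\nu(x,dy).
\end{align*}
For $f\in C_c^\infty$, with $\hat f(\xi)=(2\pi)^{-d}\int e^{-i\scal{x}{\xi}}f(x)dx$, this
reads
\begin{equation}\label{eq:fourier}
Af(x)=-\int e^{i\scal{x}{\xi}}q(x,\xi)\hat f(\xi)\,d\xi .
\end{equation}
All our symbols satisfy $|q(x,\xi)|\le C(1+|\xi|^2)$. Integrating $\Re q$ against a
Gaussian density bounds $a$ and $\int(1\wedge|y|^2)\nu(\cdot,dy)$ in terms of $C$ and $d$.
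The imaginary part at unit vectors then bounds $b$. By Taylor's formula, for
$0<\delta\le1$,
\begin{equation}\label{eq:local}
|Af(x)|\le K(C,d,\delta)\Bigl(\|f\|_\infty+\sup_{B_\delta(x)}(|\nabla f|+|\nabla^2f|)\Bigr).
\end{equation}

\subsection{Martingale problems and occupation measures}

A law $\PP$ on the Skorokhod space $D_{\R^d}([0,\infty))$ \emph{solves the martingale
problem} for $(A,\Def(A))$ if $f(X_t)-\int_0^tAf(X_s)ds$ is a martingale for each
$f\in\Def(A)$, where $X$ is the canonical process. For the operator of a symbol we take
$\Def(A)=C_c^\infty$. The martingale property then extends to $f\in C_b^\infty$, because
$A(\chi_Rf)\to Af$ pointwise and, by \eqref{eq:local}, boundedly.

The \emph{occupation measure} of $\PP$ is the probability measure
\[
\Gamma(B)=\EE\int_0^\infty e^{-s}\one_B(X_s)\,ds .
\]
Let $\PP$ be a solution with initial distribution $\mu$. Taking expectations and
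integrating against $e^{-t}dt$ gives
\begin{equation}\label{eq:dynkin}
\int Af\,d\Gamma=\int f\,d\Gamma-\int f\,d\mu .
\end{equation}
In particular, for a Borel set $B$ and constants $M,K\ge0$,
\begin{equation}\label{eq:principle}
Af\ge M\one_B-K\quad\Longrightarrow\quad M\,\Gamma(B)\le K+2\|f\|_\infty .
\end{equation}

\begin{prop}\label{prop:EK}
Let $\PP^n$ solve the martingale problem for $(A_n,C_c^\infty)$. Suppose that
$\sup_n\|A_nf\|_\infty<\infty$ for each $f\in C_c^\infty$, and that
$\sup_n\PP^n(\sup_{t\le T}|X_t|>R)\to0$ as $R\to\infty$ for each $T$. Then $(\PP^n)$ is
relatively compact.
\end{prop}
\begin{proof}
Combine Theorems 9.1 and 9.4 in chapter 3 of \cite{EK}.
\end{proof}

The next result serves only to check that our counterexample meets the hypotheses
of \cite{IW}.

\begin{prop}\label{prop:SS}
Let $Z$ be a L\'evy process in $\R^k$ with exponent $\psi$, and let
$\phi:\R^d\to\R^{d\times k}$ be bounded and Lipschitz. The solutions of
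$dX_t=\phi(X_{t-})dZ_t$ form a Feller process. Its generator is defined on $C_c^\infty$
and has symbol $\psi(\phi(x)^T\xi)$.
\end{prop}
\begin{proof}
See \cite[Corollary 3.7]{SS}.
\end{proof}

\subsection{Stable generators}

For $0<\gamma<2$ the operator on $\R$ with symbol $|\xi|^\gamma$ is
\[
\Delta_\gamma u(x)=c_\gamma\int_0^\infty\bigl(u(x+y)+u(x-y)-2u(x)\bigr)\frac{dy}{y^{1+\gamma}},
\]
where $c_\gamma>0$ is continuous in $\gamma$. We use this formula whenever the integral
converges. We need two classical harmonic functions (see \cite{BV} and \cite{Buc}
respectively):
\begin{equation}\label{eq:harm}
\Delta_\gamma (x^+)^{\gamma/2}=0\ \text{ for }x>0,\qquad
\Delta_{3/2}|x|^{1/2}=0\ \text{ for }x\ne0 .
\end{equation}
A convex $C^1$ function $F$ lies above its tangents, so
\begin{equation}\label{eq:convex}
\Delta_\gamma(F\circ u)(x)\ge F'(u(x))\,\Delta_\gamma u(x).
\end{equation}
For concave $F$ the inequality is reversed.

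\section{An existence theorem for martingale problems}\label{sec:exist}

\subsection{The original statement and a counterexample}

The conditions imposed in \cite{IW} on a sequence of symbols are
\begin{gather}
q^n(\cdot,0)=0,\tag{A1}\\
\sup_{n,x}|q^n(x,\xi)|\le C(1+|\xi|^2),\tag{A2}\\
\lim_{\xi\to0}\ \sup_{n,x}|q^n(x,\xi)|=0,\tag{A3}\\
\lim_{|\xi|\to\infty}\ \inf_{n,x}\frac{\Re q^n(x,\xi)}{\log(1+|\xi|)}=\infty.\tag{A4}
\end{gather}

\begin{claim}[{\cite[Theorem 3.2]{IW}}]\label{claim}
Let $A_n$ be generators of Feller processes with $C_c^\infty\subset\Def(A_n)$, whose
symbols satisfy {\rm(A1)--(A4)}. Let $A$ be an operator on the bounded Borel functions with
$\Def(A)\subset\bigcap_n\Def(A_n)$. Suppose that there are open sets $U_m$ with
\begin{gather}
\lambda(U_m)\to0,\qquad\overline{U_{m+1}}\subset U_m,\tag{B1}\\
A_nf\to Af\text{ uniformly on }\overline{B_m(0)}\setminus U_m
\quad(m\ge1,\ f\in\Def(A)).\tag{B2}
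\end{gather}
Then the martingale problem for $A$ is solvable for every initial distribution.
\end{claim}

\begin{thm}\label{thm:counter}
Let $\kappa$ be a measure on $(0,\infty)$ with $\int(1\wedge y)\kappa(dy)<\infty$, and let
\[
Af(x)=\one_{\{x\le0\}}f'(x)+\int\bigl(f(x-y)-f(x)\bigr)\kappa(dy),\qquad f\in C_c^\infty(\R).
\]
The martingale problem for $A$ has no solution with $X_0=0$. For
$\kappa(dy)=y^{-3/2}dy$ all hypotheses of Claim \ref{claim} hold. Hence the claim is false.
\end{thm}

\begin{proof}
Suppose that a solution exists. The function $f(x)=e^{-1/x}\one_{\{x>0\}}$ lies in
$C_b^\infty$, is non-decreasing, and has $f'=0$ on $(-\infty,0]$. So $Af\le0$, and
\eqref{eq:dynkin} gives $\int f\,d\Gamma\le0$. Thus $\Gamma$ is carried by $(-\infty,0]$.

By dominated convergence, $\eta=\theta-\int(1-e^{-\theta y})\kappa(dy)\ge1$ for some large
$\theta$. Take $g\in C_b^\infty$ with $g(x)=e^{\theta x}$ for $x\le0$. On $(-\infty,0]$ we
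have $Ag=\eta g\ge g$, so \eqref{eq:dynkin} yields the contradiction
\[
1=g(0)=\int(g-Ag)\,d\Gamma\le0 .
\]

Now let $S$ be the driftless subordinator with L\'evy measure $\kappa$, and let
$b_n(x)=(1-nx^+)^+$. By Proposition \ref{prop:SS} with $Z_t=(t,S_t)$, the equation
$dX_t=b_n(X_t)dt-dS_t$ defines a Feller process with symbol
\[
q^n(x,\xi)=-ib_n(x)\xi+\int(1-e^{-i\xi y})\kappa(dy).
\]
Since $0\le b_n\le1$, conditions (A1)--(A3) hold. Since $A_nf=Af$ outside $(0,1/n)$,
conditions (B1) and (B2) hold with $U_m=(-1/m,1/m)$. Finally
$\Re q^n(x,\xi)=\int(1-\cos\xi y)\kappa(dy)$. For $\kappa(dy)=y^{-3/2}dy$ this is a
positive multiple of $|\xi|^{1/2}$, which gives (A4).
\end{proof}

\subsection{Relative compactness}

For the rest of section \ref{sec:exist}, the $A_n$ are operators whose domains contain
$C_c^\infty$ and which act there by symbols satisfying (A1)--(A3). We let $\PP^n$ solve the
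martingale problem for $A_n$ with a fixed initial distribution $\mu$, and write $\Gamma^n$
for its occupation measure. The Feller property is not assumed.

\begin{prop}\label{prop:tight}
The sequence $(\PP^n)$ is relatively compact.
\end{prop}

\begin{proof}
By \eqref{eq:local}, $\sup_n\|A_nf\|_\infty<\infty$ for $f\in C_c^\infty$. By
\eqref{eq:fourier}, (A2), (A3) and dominated convergence,
\[
\eps_R:=\sup_n\|A_n\chi_R\|_\infty\le\int\sup_{n,x}|q^n(x,\xi/R)|\,|\hat\chi(\xi)|\,d\xi
\longrightarrow0\qquad(R\to\infty).
\]
The process $1-\chi_R(X_t)+\eps_Rt$ is a non-negative $\PP^n$-submartingale. Doob's
inequality gives
$\PP^n(\sup_{t\le T}|X_t|>3R)\le\int(1-\chi_R)d\mu+2\eps_RT$, and Proposition
\ref{prop:EK} applies.
\end{proof}

\subsection{The corrected theorem}

Let $A$ map a space $\Def(A)\subset\bigcap_n\Def(A_n)$ of bounded continuous functions to
bounded Borel functions. We assume that
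\begin{equation}
\sup_n\|A_nf\|_\infty<\infty\qquad(f\in\Def(A)).\tag{C0}
\end{equation}
This is automatic for $\Def(A)\subset C_c^\infty$. The proof in \cite{IW} also uses (C0),
and verifies it only for test functions.

\begin{thm}\label{thm:main}
Assume {\rm(C0)}, and let $U_m$ be open sets such that
\begin{itemize}
\item[\rm(C1)] for all $m$ and $f\in\Def(A)$, the restriction of $Af$ to $U_m^c$ is
continuous, and $A_nf\to Af$ uniformly on compact subsets of $U_m^c$;
\item[\rm(C2)] $\lim_{m}\limsup_{n}\Gamma^n(U_m)=0$.
\end{itemize}
Then every cluster point of $(\PP^n)$ solves the martingale problem for $A$ with initial
distribution $\mu$. In particular a solution exists.
\end{thm}

\begin{proof}
Cluster points exist by Proposition \ref{prop:tight}. Pass to a convergent subsequence. By
Skorokhod's representation theorem we may take processes $X^n$ with laws $\PP^n$ that
converge almost surely in the Skorokhod topology to a process $X$. Then $X^n_s\to X_s$ at
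$s=0$ and at every continuity point $s$ of $X$, hence for almost all $(\omega,s)$.

Fix $f\in\Def(A)$ and put $\delta_n(s)=|A_nf(X^n_s)-Af(X_s)|$, so that $\delta_n\le K$ by
(C0). If $X^n_s\to X_s$, then $\delta_n(s)\one_{\{X^n_s\notin U_m\}}\to0$ by (C1), since
$U_m^c$ is closed. By dominated convergence,
\begin{equation}\label{eq:error}
\limsup_n\EE\int_0^\infty e^{-s}\delta_n(s)\,ds\le K\limsup_n\Gamma^n(U_m).
\end{equation}
By (C2) the left side is zero.

Let $J$ be the countable set of times at which $X$ jumps with positive probability. For
$t\notin J$, the martingale values $f(X^n_t)-\int_0^tA_nf(X^n_s)ds$ therefore converge in
$L^1$ to $M_t=f(X_t)-\int_0^tAf(X_s)ds$. Hence
\[
\EE\Bigl((M_t-M_s)\prod_{k=1}^jh_k(X_{t_k})\Bigr)=0
\]
for bounded continuous $h_k$ and times $t_1,\dots,t_j\le s\le t$ outside $J$. By right
continuity this holds for all such times in $[0,\infty)$, so $M$ is a martingale.
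\end{proof}

\begin{remark}\label{rem:countable}
Instead of (C1) and (C2) one may assume that there is a countable set $D$ such that
$A_nf(x_n)\to Af(x)$ whenever $x_n\to x\notin D$, and
\begin{equation}\label{eq:noatom}
\lim_{r\to0}\limsup_n\Gamma^n(B_r(z))=0\qquad(z\in D).
\end{equation}
Indeed, Fatou's lemma gives
$\EE\int_0^\infty e^{-s}\one_{\{X_s=z\}}ds\le\liminf_n\Gamma^n(B_r(z))$ for every $r$. So
for almost all $(\omega,s)$ we have $X_s\notin D$ and $\delta_n(s)\to0$. The left side of
\eqref{eq:error} is again zero.
\end{remark}

\begin{corollary}\label{cor}
Claim \ref{claim} holds if {\rm(A4)} is replaced by {\rm(C0)} and {\rm(C2)}, the latter for
the initial distribution in question.
\end{corollary}

\begin{proof}
Put $U=\bigcap_mU_m$. By (B1) the open sets $B_m(0)\setminus\overline{U_m}$ increase to
$U^c$. By (B2) the continuous functions $A_nf$ thus converge to $Af$ locally uniformly on
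the open set $U^c$. So (C1) holds for any sequence of open sets containing $U$, and in
particular for $(U_m)$.
\end{proof}

\begin{remark}
This locates the error in \cite{IW}. The estimate quoted there as Theorem 2.7 says that
the Feller processes have transition densities with
\[
p^n(t,x,y)\le(4\pi)^{-d}\int\exp\Bigl(-\frac t{16}\inf_z\Re q^n(z,\xi)\Bigr)d\xi .
\]
Under (A4) the right side is at most some $K_\delta$ for all $n$ and $t\ge\delta$. This
would give $\Gamma^n(U_m)\le\delta+K_\delta\lambda(U_m)$, and hence (C2). So Corollary
\ref{cor} covers every case in which the argument of \cite{IW} is valid. By Theorem
\ref{thm:counter}, the quoted estimate does not hold in general.
\end{remark}

\subsection{A criterion in terms of the symbols}

For $0<r<1$ put
\[
\Phi(r)=\inf_{n,\ x,\ |e|=1}\ \int_1^{1/r}\Re q^n(x,\rho e)\,\frac{d\rho}{\rho^2}.
\]
A \emph{slab of radius $r$} is a set $\{x:|\scal{e}{x}-c|<r\}$ with $|e|=1$ and $c\in\R$.
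It is an interval if $d=1$, and every ball lies in a slab of the same radius.

\begin{lemma}\label{lem:slab}
For every $n$ and every slab $H$ of radius $r<1$ we have $\Phi(r)\Gamma^n(H)\le K(C,d)$.
\end{lemma}

\begin{proof}
Let $v(z)=\sqrt{r^2+z^2}$ and $V(z,w)=v(z+w)-v(z)-v'(z)w\ge0$. On $[-2r,2r]$ we have
$v''\ge1/(12r)$. For $|z|\le r$ it follows that
\begin{equation}\label{eq:remainder}
V(z,w)\ge\frac1{24}\min\Bigl(\frac{w^2}r,|w|\Bigr)
\ge\frac1{48}\int_1^{1/r}(1-\cos\rho w)\frac{d\rho}{\rho^2}.
\end{equation}
The first inequality is Taylor's formula for $|w|\le r$, and extends to $|w|>r$ by
convexity in $w$. The second follows from $1-\cos u\le u^2/2$ and
$\int_0^\infty(1-\cos u)u^{-2}du=\pi/2$.

Write $z=\scal{e}{x}-c$ and $f(x)=\chi(z)v(z)$, so that $0\le f\le4$. If $|z|>1$, then
$|A_nf(x)|\le K$ by \eqref{eq:local} with $\delta=1/2$. If $|z|\le1$, the drift and the
jumps with $|y|>1$ contribute a bounded amount, because $|v'|\le1$. Thus
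\[
A_nf(x)\ge\tfrac12\scal{e}{a_n(x)e}v''(z)+\int_{|y|\le1}V(z,\scal{e}{y})\,\nu_n(x,dy)-K .
\]
The first two terms are non-negative. For $|z|<r$, by \eqref{eq:remainder} and the bound on
$v''$, their sum is at least
\[
\frac1{48}\int_1^{1/r}\Bigl(\Re q^n(x,\rho e)-2\nu_n(x,\{|y|>1\})\Bigr)\frac{d\rho}{\rho^2}
\ge\frac{\Phi(r)}{48}-K .
\]
Hence $A_nf\ge\frac1{48}\Phi(r)\one_H-K$ with $K$ independent of $r$, and
\eqref{eq:principle} applies.
\end{proof}

\begin{thm}\label{thm:symbol}
Under {\rm(C0)}, Claim \ref{claim} holds with {\rm(A4)} replaced by
\begin{itemize}
\item[\rm(A4$'$)] for each $\eps>0$, the set $U=\bigcap_mU_m$ can be covered by countably
many slabs whose radii $r_i<1$ satisfy $\sum_i1/\Phi(r_i)<\eps$.
\end{itemize}
Condition {\rm(A4$'$)} holds in each of the following cases:
\begin{itemize}
\item[\rm(a)] $U$ is countable and $\Phi(r)\to\infty$ as $r\to0$;
\item[\rm(b)] $\Re q^n(x,\xi)\ge c|\xi|^\gamma$ for all $n$, $x$ and $|\xi|\ge1$, where
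$c>0$ and $1<\gamma\le2$, and $U$ has $(\gamma-1)$-dimensional Hausdorff measure zero.
\end{itemize}
\end{thm}

\begin{proof}
Let $U_m'$ be the union of the slabs for $\eps=1/m$. These open sets contain $U$, so they
satisfy (C1) by the proof of Corollary \ref{cor}. By Lemma \ref{lem:slab},
$\Gamma^n(U_m')\le K/m$ for every $n$ and every initial distribution. So Theorem
\ref{thm:main} applies. In case (a), cover the $i$-th point of $U$ by a slab with
$1/\Phi(r_i)<2^{-i}\eps$. In case (b), use that $\Phi(r)\ge c'r^{1-\gamma}$ for $r\le1/2$.
\end{proof}

\begin{remark}
For countable $U$ it is thus enough to write $|\xi|$ in place of $\log(1+|\xi|)$ in (A4).
Moreover (a) is optimal. Let $d=1$, $U=\{0\}$, and let $\psi$ be a real L\'evy exponent.
Then the condition $\Re q^n\ge\psi$ is a valid substitute for (A4) if and only if
$\int_1^\infty\psi(\rho)\rho^{-2}d\rho=\infty$. Sufficiency is (a). Conversely, let the
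integral be finite. Then $\psi$ has no Gaussian part, so
$\psi(\xi)=\int_0^\infty(1-\cos\xi y)\kappa(dy)$. Since
$\int_1^\infty(1-\cos\rho y)\rho^{-2}d\rho\ge cy$ for $y\le1$, we have
$\int(1\wedge y)\kappa(dy)<\infty$. Theorem \ref{thm:counter} now gives a counterexample
with $\Re q^n=\psi$.
\end{remark}

\section{Applications of the existence theorem}\label{sec:appl}

From now on $d=1$. One approximation serves for both applications. Let $q$ be a symbol
satisfying (A1)--(A3), with operator $A$. Let $\PP^n$ be the law of the Markov process that
jumps at rate $n$, the increment from $x$ having characteristic function
$e^{-q(x,\cdot)/n}$. Its generator $A_n$ is bounded and has symbol $q^n=n(1-e^{-q/n})$.
Since $\Re q\ge0$, we have $|q^n|\le|q|$ and $|q^n-q|\le|q|^2/(2n)$. So the $q^n$ satisfy
(A1)--(A3), and by \eqref{eq:fourier}
\begin{equation}\label{eq:uniform}
\|A_nf-Af\|_\infty\to0\qquad(f\in C_c^\infty).
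\end{equation}

\subsection{Glueing two L\'evy processes}\label{sec:glue}

Let $L^1,L^2$ be independent L\'evy processes with generators $A^{(1)},A^{(2)}$, and put
\begin{equation}\label{eq:glued}
Af=\one_{(-\infty,0]}A^{(1)}f+\one_{(0,\infty)}A^{(2)}f,\qquad f\in C_c^\infty .
\end{equation}
The operator of Theorem \ref{thm:counter} has this form, with $L^1_t$ distributed as
$t-S_t$ and $L^2_t$ as $-S_t$. For $\kappa(dy)=y^{-3/2}dy$ both processes satisfy the
Hartman--Wintner condition. This disproves \cite[Theorem 4.1]{IW}. It also disproves
\cite[Theorem 4.2]{IW}, since by It\^o's formula a weak solution of the associated
stochastic equation would solve the martingale problem. The following substitute asks
nothing of $L^1$.

\begin{thm}\label{thm:glue}
Suppose that $\sup_{s<t}L^2_s>0$ almost surely for every $t>0$. Then the martingale problem
for \eqref{eq:glued} is solvable for every initial distribution.
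\end{thm}

\begin{proof}
By \eqref{eq:uniform}, condition (C1) holds for $U_m=(0,1/m)$. It remains to prove (C2).

Fix $n$, take $X_0$ independent of $L^1,L^2$, and define two random walks by
$V_i=X_0+L^1_{i/n}$ and $W_j=-L^2_{j/n}$. Start with $i_0=j_0=0$ and put
$Y_k=V_{i_k}-W_{j_k}$. At step $k$, increase $i$ by one if $Y_k\le0$, and otherwise increase
$j$ by one. Each step uses a fresh increment, so $(Y_k)$ is the jump chain of $\PP^n$.
Consequently
\[
\Gamma^n(B)=\sum_{k\ge0}w_k\,\PP(Y_k\in B),\qquad w_k=\frac{n^k}{(n+1)^{k+1}} .
\]
The walk that moves is never above the other one, so $\max(V_{i_k},W_{j_k})$ is
non-decreasing in $k$. If $Y_k>0$, this gives $V_{i_k}\ge\max_{l\le j_k}W_l$, that is,
\[
Y_k\ge R_{j_k},\qquad\text{where }R_j=\max_{l\le j}W_l-W_j .
\]
Each $j$ equals $j_k$ for at most one $k$ with $Y_k>0$, and then $k\ge j$, so $w_k\le w_j$.
Reversing the increments shows that $R_j$ has the law of $\max_{l\le j}L^2_{l/n}$. Finally,
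let $\tau$ be an independent standard exponential variable. Then $(w_j)$ is the law of
$\lfloor\tau/\log(1+1/n)\rfloor$, which is at least $\lfloor n\tau\rfloor$. Together these
facts give
\[
\Gamma^n(U_m)\le\sum_{j\ge0}w_j\,\PP(R_j<1/m)
\le\PP\Bigl(\max_{l\le n\tau}L^2_{l/n}<1/m\Bigr).
\]
By right continuity of $L^2$ and Fatou's lemma,
$\limsup_n\Gamma^n(U_m)\le\PP(\sup_{s<\tau}L^2_s\le1/m)$. By assumption this tends to zero
as $m\to\infty$.
\end{proof}

\begin{corollary}
The martingale problem for \eqref{eq:glued} is solvable for every initial distribution if
$L^2$ has unbounded variation, or if the laws of $L^2_t$, $t>0$, are symmetric and have no
atom at $0$. In particular any two symmetric stable processes can be glued.
\end{corollary}

\begin{proof}
In the first case $\limsup_{t\downarrow0}L^2_t/t=\infty$ almost surely, by Rogozin's
theorem \cite[Theorem 47.1]{Sato}. In the second case $\PP(L^2_t>0)=1/2$ for all $t>0$, and
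Blumenthal's zero-one law applies.
\end{proof}

\subsection{Stable-like processes}

Let $\alpha$ be a Borel function with $0<\inf\alpha\le\sup\alpha<2$, let $D$ be its set of
discontinuities, and put
\begin{equation}\label{eq:stablelike}
Af(x)=\Delta_{\alpha(x)}f(x),\qquad f\in C_c^\infty .
\end{equation}
According to \cite[Theorem 4.4]{IW}, a solution exists whenever $\overline D$ is countable.
We first prove existence when $\alpha$ does not oscillate too strongly, and then show that
some such restriction is needed. All limits as $x\to z$ are taken over $x\ne z$.

\begin{thm}\label{thm:stable}
Suppose that $D$ is countable and that, for each $z\in D$,
\begin{equation}\label{eq:osc}
\min\Bigl\{\limsup_{x\uparrow z}\alpha(x),\ \limsup_{x\downarrow z}\alpha(x)\Bigr\}
<2\liminf_{x\to z}\alpha(x).
\end{equation}
Then the martingale problem for \eqref{eq:stablelike} is solvable for every initial
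distribution.
\end{thm}

The set $D$ may be dense. Both hypotheses hold if $\alpha$ has one-sided limits everywhere.
Condition \eqref{eq:osc} also holds if $\sup\alpha<2\inf\alpha$, for instance if
$\alpha\ge1$.

\begin{proof}
The function $\tilde\alpha(z)=\liminf_{x\to z}\alpha(x)$ equals $\alpha$ and is continuous
at each point outside $D$. Let $\tilde A$ be the operator with symbol
$|\xi|^{\tilde\alpha(x)}$, and let $\PP^n$ be its jump approximation. By \eqref{eq:uniform}
for $\tilde A$, we have $A_nf(x_n)\to Af(x)$ whenever $x_n\to x\notin D$. By Remark
\ref{rem:countable} it suffices to prove \eqref{eq:noatom}.

After a translation and possibly a reflection, $z=0$ and the minimum in \eqref{eq:osc} is
attained on the right. Choose $0<\beta<\beta'$ and $0<\delta<1$ such that
$\tilde\alpha\ge\beta'$ on $[-\delta,\delta]$ and $\tilde\alpha\le2\beta$ on $(0,\delta]$.
For $0<3\eps<(\delta/2)^\beta$, let $G_\eps$ be a smooth convex function that equals
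$(u-2\eps)^+$ outside $(\eps,3\eps)$. Put
\[
g_\eps(x)=G_\eps\bigl((x^+)^\beta\bigr),\qquad f_\eps=\chi g_\eps\in C_c^\infty ,
\]
so that $0\le f_\eps\le9$. We claim that $\tilde Af_\eps\ge-K$ with $K$ independent
of $\eps$.
\begin{itemize}
\item For $|x|>\delta$ this follows from \eqref{eq:local} with radius $\delta/2$.
\item For $-\delta\le x\le0$, the function $f_\eps$ attains its minimum at $x$, so
$\tilde Af_\eps(x)\ge0$.
\item For $0<x\le\delta$ let $\gamma=\tilde\alpha(x)\in[\beta',2\beta]$. The function
$u\mapsto G_\eps(u^{2\beta/\gamma})$ is convex on $[0,\infty)$, and $g_\eps$ is its
composition with $(x^+)^{\gamma/2}$. So $\Delta_\gamma g_\eps(x)\ge0$ by \eqref{eq:harm}
and \eqref{eq:convex}. Inserting the cutoff $\chi$ lowers this by at most
$c_\gamma\int_2^\infty y^\beta(y-1)^{-1-\beta'}dy\le K$.
\end{itemize}
On the other hand, uniformly in $\gamma\in[\beta',\sup\alpha]$,
\[
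\Delta_\gamma f_\eps(0)\ge c_\gamma\int_0^1(y^\beta-2\eps)^+\frac{dy}{y^{1+\beta}}
\longrightarrow\infty\qquad(\eps\to0).
\]
By \eqref{eq:fourier}, $\Delta_\gamma f_\eps(x)$ is jointly continuous in $(\gamma,x)$. So
for each $M>0$ there are $\eps,r>0$ with $\tilde Af_\eps\ge M\one_{B_r(0)}-K$. Now
\eqref{eq:uniform} and \eqref{eq:principle} give $\limsup_n\Gamma^n(B_r(0))\le(K+18)/M$,
which proves \eqref{eq:noatom}.
\end{proof}

\begin{thm}\label{thm:counter2}
For $k\ge1$ let
\[
a_k=\frac18\Bigl(1+\frac1k\Bigr),\qquad r_k=2^{-8k^2(k+1)},\qquad E_k=[2r_k,3r_k].
\]
Put $\alpha=a_k$ on $E_k$ and $\alpha=3/2$ outside $\bigcup_kE_k$. Then $D$ is closed and
countable, but the martingale problem for \eqref{eq:stablelike} has no solution with
$X_0=0$. Hence \cite[Theorem 4.4]{IW} is false.
\end{thm}

\begin{proof}
The set $D$ consists of $0$ and the endpoints of the disjoint intervals $E_k$. Suppose that
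a solution exists, and put $s_k=\Gamma(\bigcup_{i\ge k}E_i)$, so that $s_k\to0$. We test
with a concave function of $|x|^{1/2}$, after moving the singularity from $0$ into one of
the intervals where the index is small.

Fix a smooth concave $F$ on $[0,\infty)$ with $F(0)=0$, $F=1$ on $[1,\infty)$ and
$0\le F'\le2$. Let $\phi_j$ be a smooth probability density supported in $E_j$. For $j>k$
put
\[
u_j=|\cdot|^{1/2}*\phi_j,\qquad f=F\bigl(r_k^{-1/2}u_j\bigr).
\]
We have $|u_j(x+y)-u_j(x)|\le|y|^{1/2}$ and
$|u_j(x)-|x|^{1/2}|\le(3r_j)^{1/2}\le r_k^{1/2}/8$. Hence $f\in C_b^\infty$, $0\le f\le1$,
$f(x)=1$ for $|x|\ge2r_k$, and $f(x)\le1/2$ for $|x|\le r_k/64$. With constants $c,K>0$
independent of $j$ and $k$, we obtain the following bounds.
\begin{itemize}
\item Outside $\bigcup_iE_i$ we have $\Delta_{3/2}u_j=0$ by \eqref{eq:harm} and Fubini's
theorem. So $Af\le0$ by concavity of $F$.
\item On $E_i$ with $i<k$, the function $f$ attains its maximum, so $Af\le0$.
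\item For $x\in E_k$, restricting the integral to $|y|\le r_k/64$ gives
\[
Af(x)=-c_{a_k}\int\frac{1-f(y)}{|x-y|^{1+a_k}}\,dy\le-c\,r_k^{-a_k}.
\]
\item On $E_i$ with $i>k$, we use $|f(x+y)-f(x)|\le\min(1,2|y/r_k|^{1/2})$ and
$1/8\le a_i\le1/4$. They give $Af\le Kr_k^{-a_i}\le Kr_k^{-a_{k+1}}$.
\end{itemize}
Insert these bounds in \eqref{eq:dynkin} and let $j\to\infty$. Since $f(0)\to0$,
\begin{equation}\label{eq:recursion}
0\le\int F\bigl(|x/r_k|^{1/2}\bigr)\Gamma(dx)
\le Kr_k^{-a_{k+1}}s_{k+1}-c\,r_k^{-a_k}(s_k-s_{k+1}).
\end{equation}
As $r_k^{a_k-a_{k+1}}=2^{-k}$, it follows that $s_k\le(1+2^{-k}K/c)s_{k+1}$. Thus
$s_1\le e^{K/c}s_k\to0$, and all $s_k$ vanish. Since $F>0$ on $(0,\infty)$, inequality
\eqref{eq:recursion} now forces $\Gamma=\delta_0$. By \eqref{eq:dynkin} this means that
$\Delta_{3/2}g(0)=0$ for every $g\in C_c^\infty$. But $\Delta_{3/2}\chi(0)<0$.
\end{proof}

\end{document}
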